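\documentclass[aps,twocolumn,amssymb,amsmath]{revtex4}
\begin{document}

\title{Square-root wavelength-saving quantum key distribution network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a quantum key distribution (QKD) network in which a passive router and $N$ wavelengths support $n=N^2+N+1$ nodes, for any prime power $N$, in place of the known $2N+1$. All pairs of nodes generate keys simultaneously, and each key is secret from every other node. The key rate is within a size-independent factor of the limit for any passive router, whereas networks of sender-to-receiver links fall short by a factor of order $N$. The price is frequency conversion and twin-field detection at the nodes. A second topology needs no conversion, works with even one wavelength, and slows the decay of the rate from $n^{-2}$ to $n^{-3/2}$. Insertion loss and crosstalk are also analyzed. All results are theoretical and hold in the limit of long keys.
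\end{abstract}

\maketitle

A quantum key distribution (QKD) network should give every two users a key that no third user knows, with as little equipment between them as possible. Passive splitters extend point-to-point (P2P) QKD to many users, at the cost of splitting loss and time sharing \cite{townsend,razavi}. Wavelength routers avoid both costs but consume spectrum \cite{zhang,wang}. Networks with a central entangled source face the same trade \cite{weng,joshi,liu}: in the model recently solved by Panwar et al., serving each pair of $n$ users exactly once takes at least $n-1$ wavelength pairs \cite{panwar}. Measurement-device-independent \cite{mdi} and twin-field \cite{tf} networks \cite{tang,park,yan} give up the passive center and place the detectors there.

Wang et al. built a real-time-full-connectivity (RTFC) network whose passive router serves $2N+1$ nodes with $N$ wavelengths \cite{wang}. This is the maximum if each pair needs its own optical path, since there are $nN$ paths and $n(n-1)/2$ pairs. In this paper each node also acts as an untrusted measurement station for the others, so that one path serves $N$ pairs. The same router components then support $N^2+N+1$ nodes. For example, 1057 nodes need 32 wavelengths instead of 528.

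Throughout, each node has one fiber to the router, carrying one optical mode per wavelength, direction and time slot. The node--router--node transmittance is $T<1/4$. We denote by $R$ the smallest key rate of any pair, in bits per slot, and put
\begin{equation}
x=\frac{2N}{n-1},
\end{equation}
so that $x=1$ in Ref.~\cite{wang}. Every key must be secret from the eavesdropper and all other nodes acting together. Classical channels are authenticated, and the transmitters of honest nodes are trusted and isolated. Devices are ideal until stated otherwise.

The new topology has two basic units. The first is the multiplexer and demultiplexer (M\&D) of Ref.~\cite{wang}, made of a circulator and two wavelength division multiplexers. The router consists of $n$ M\&Ds and can be wired to apply any permutation of the nodes on each wavelength. The second unit is a station inside each node. It takes the $N$ incoming pulse trains and one local train, attenuated by $T$ to match them. Frequency converters shift the trains to a common frequency, a known way to make different colors interfere \cite{takesue}, and their phases are locked. Each train is then split into $N$ equal parts. Every two of the $N+1$ trains meet at their own interferometer, which is a 50:50 coupler followed by two single-photon detectors (SPDs).

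As an example, take two wavelengths and seven nodes \textbf{A}--\textbf{G}. The stations are fed as follows:
\begin{center}
\begin{tabular}{c|ccccccc}
station (local train) & \textbf{A}&\textbf{B}&\textbf{C}&\textbf{D}&\textbf{E}&\textbf{F}&\textbf{G}\\
\hline
sender on $\lambda_1$ & \textbf{B}&\textbf{C}&\textbf{D}&\textbf{E}&\textbf{F}&\textbf{G}&\textbf{A}\\
sender on $\lambda_2$ & \textbf{D}&\textbf{E}&\textbf{F}&\textbf{G}&\textbf{A}&\textbf{B}&\textbf{C}
\end{tabular}
\end{center}
The station of \textbf{A} serves the pairs \textbf{AB}, \textbf{AD} and \textbf{BD}, and each of the 21 pairs appears in exactly one column.

The extension rests on Singer's theorem \cite{singer}. For every prime power $N$ there are residues $d_0=0,d_1,\dots,d_N$ modulo $n=N^2+N+1$ such that each nonzero residue equals $d_u-d_v$ for exactly one $(u,v)$. Let node $z$ receive wavelength $\lambda_w$ from node $z+d_w$, which is a permutation for each $w$. Two nodes with $i-j=d_u-d_v$ then meet at the station $z=i-d_u=j-d_v$. Maekawa used the same geometry for quorums in distributed computing \cite{maekawa}. No permutation router can serve more nodes if the pulses of each pair must meet after at most one pass through it. Indeed, a station sees at most $N+1$ senders, so $\binom n2\le n\binom{N+1}2$, that is, $n\le N^2+N+1$.

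All links use the twin-field protocol without phase postselection \cite{lin,curty,cui}, with coherent test states as proposed by Lin and L\"utkenhaus \cite{lin}. In each slot, each transmitter independently sends $|\pm\sqrt\mu\rangle$ with probability $p$, the sign being a random key bit. Otherwise it sends a random state from a finite test list specified below. An interferometer \emph{fires} if either SPD clicks, and the station announces which one did (at random if both). One pulse feeds several interferometers, as in twin-field conferencing \cite{carrara,xie}, but here the resulting keys must be independent. A firing is therefore \emph{accepted} only if no other interferometer fed by either of its two pulses has fired. Each sender checks this rule itself, so no pulse enters two keys. After all announcements, each pair discloses its choices between key and test states in its accepted events. It keeps the events with two key states, flips one party's bit when the difference port clicked, and performs error correction and privacy amplification.

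Suppose that every interferometer receives equal fractions of two pulses, that no two interferometers share both pulses, and that each pulse delivers at most $T$ in total. We prove below that an interferometer receiving the fraction $\tau$ of each pulse gives its senders
\begin{equation}\label{link}
r\ge\kappa\tau,\qquad \kappa=0.0708\,e^{-0.4T},
\end{equation}
secret bits per use, against general attacks. The stations have $\tau=T/N$, so the network of $N^2+N+1$ nodes achieves
\begin{equation}\label{main}
R\ge\frac{\kappa T}{N}>\frac{\kappa}{2}\,Tx .
\end{equation}

The same scaling holds for every $n\ge3$ and every $N\ge\sqrt{2n}+1$. Put $b=\lceil\sqrt{n/2}\,\rceil$ and replace Singer's set by $\{1-b,\dots,-1,0\}\cup\{b,2b,\dots,b^2\}$ modulo $n$. Its differences include $0,1,\dots,b^2$ and their negatives, hence all residues. It has $K\le2b-1\le N$ nonzero elements, so the wiring can be repeated on $\lfloor N/K\rfloor\ge N/(2K)$ disjoint sets of wavelengths, each with $\tau=T/K$. Since $K\le3(b-1)$ and $n-1\ge2(b-1)^2$, this gives $R\ge\kappa TN/(2K^2)\ge\kappa Tx/18$.

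When there are fewer wavelengths, or no converters, the interference can be moved into the passive router. Let $H$ be a $q\times q$ Hadamard matrix with $q\ge2$; any power of two is allowed. Divide $n=q(qN+1)$ nodes into $g=qN+1$ groups of $q$, labeled modulo $g$. The sets
\[
J_w=\{\pm s:\ (w-1)q/2<s\le wq/2\},\quad w=1,\dots,N,
\]
partition the nonzero residues. On wavelength $\lambda_w$, the light of each group enters a star coupler with matrix $H/\sqrt q$, whose outputs are labeled by $J_w$. Output $s$ of group $a$ meets output $-s$ of group $a+s$ at a 50:50 coupler. One exit of that coupler leads to a member of each of the two groups, so that every node receives one exit per wavelength and detects it with one SPD. This router must be interferometrically stable, and the lasers of each wavelength must be phase locked.

A public schedule interleaves two kinds of slots. In the first kind, one randomly chosen member of each group transmits. Two nodes of different groups are both chosen with probability $1/q^2$ and then meet with $\tau=T/q$, up to a known sign. Their rate is at least $\kappa T/q^3$. In the second kind, each wavelength is used by just two nodes of one group. The columns of $H$ are orthogonal, so half of that group's star outputs carry the sum of the two fields and half carry the difference. The SPDs behind them act as one interferometer with $\tau=T$. There are $gq(q-1)/2<Nq^3/2$ such pairs, served $N$ at a time, so each gets at least $2\kappa T/q^3$. Mixing the two kinds in the ratio $2:1$ gives
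\begin{equation}\label{coupler}
R\ge\frac{2\kappa T}{3q^3}\ge\frac{\kappa}{3\sqrt2}\,Tx^{3/2},
\end{equation}
where we used $x\le2/q^2$.

These rates are to be compared with three upper bounds, derived below together with the precise definitions of the classes:
\begin{align}
R&\le c\,Tx &&\text{any passive router},\label{b1}\\
R&\le 3c\,Tx^{3/2} &&\text{single-mode relaying},\label{b2}\\
R&\le c_0\,Tx^2 &&\text{direct P2P links}.\label{b3}
\end{align}
Here $c=-T^{-1}\log_2(1-T')$ with $T'=T/(1-\sqrt T)^2$. One may take $c_0=-T^{-1}\log_2(1-T)$ for any P2P protocol, and $c_0=1/(2e)$ for ideal decoy-state BB84. By Eq.~(\ref{b1}), the factor $1/N$ in Eq.~(\ref{main}) is unavoidable, even with quantum memories at the nodes. The remaining gap is at most $2c/\kappa$, which is independent of the network size; it is about 102 at $T=0.1$ and tends to 41 at small $T$. By Eq.~(\ref{b2}), the exponent in Eq.~(\ref{coupler}) is the best in its class. Equation~(\ref{b3}) covers the wavelength routers of Refs.~\cite{zhang,wang} and every extension of them by splitters and time sharing.

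\begin{table}[hbt]
\caption{Rate per pair in units of $10^{-3}T$, evaluated from the formulas for ideal devices at $T=0.1$. The last column is the converter-free topology. The last three rows are upper bounds for other networks with the same $n$ and $N$.}
\label{result}
\begin{center}
\footnotesize
\begin{tabular}{l||c|c|c|c||c}
\hline\hline
Wavelengths $N$ & 2 & 9 & 32 & 128 & 1\\
Nodes in Ref.~\cite{wang} & 5 & 19 & 65 & 257 & 3\\
Nodes here, $n$ & 7 & 91 & 1057 & 16513 & 1056\\
\hline
Rate here & 34.0 & 7.56 & 2.13 & 0.532 & 0.00138\\
Direct, BB84 & 81.8 & 7.36 & 0.676 & 0.0442 & 0.00066\\
Direct, any & 676 & 60.8 & 5.58 & 0.365 & 0.00546\\
Central source & 914 & 23.8 & 0.628 & 0.0103 & 0.0197\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{result} shows where the gain sets in. For small networks, direct links through splitters may be faster. The first topology exceeds the ceiling for direct BB84 networks from $N=9$, and the ceiling for all direct networks from $N=89$. At $N=32$ it also exceeds the ceiling for a central entangled source, Eq.~(\ref{b4}). Centers that contain detectors lie outside these bounds and can be faster, because their photons cross only one fiber.

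To prove Eq.~(\ref{link}), we use an equivalent model of a single interferometer with senders $i$ and $j$. Only their two transmitters are trusted. All stations, including their own, and all other transmitters are given to the adversary, who decides which slots are accepted. After the announcements she also receives the settings of $i$ and $j$ in every slot not accepted for this interferometer. By the acceptance rule, all other keys and their public messages are computed from data that she then holds. Security in this model therefore implies joint security of all keys.

\emph{Security} is shown by bounding the phase errors. In key mode a transmitter may equivalently keep a qubit and prepare
\[
|+\rangle|\phi_+\rangle+|-\rangle|\phi_-\rangle,\qquad
|\phi_\pm\rangle=\tfrac12\big(|\sqrt\mu\rangle\pm|{-\sqrt\mu}\rangle\big),
\]
where $|\pm\rangle$ are the $X$ eigenstates and the key bit is the $Z$ outcome. A phase error occurs if the two qubits would give equal $X$ outcomes, which the bit flip does not affect. The optical state accompanying this event is
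\[
\Omega=|\phi_+\phi_+\rangle\langle\phi_+\phi_+|+|\phi_-\phi_-\rangle\langle\phi_-\phi_-| .
\]
Let $Q$ be the number of sifted bits per slot and $E_b$ their error rate. If the phase error rate is at most $E_p\le1/2$, except with vanishing probability, then the rate
\begin{equation}\label{rate}
r=Q\,[1-h(E_b)-h(E_p)]
\end{equation}
is asymptotically secure, where $h$ is the binary entropy \cite{koashi}.

We bound $E_p$ by operator dominance, a method due to Maeda, Sasaki and Koashi \cite{maeda}. Let $m_i,m_j$ be the photon number operators, and let $\theta=2^{-m_i-m_j-2}$, a product of two thermal states. The operators $\theta^{\pm1/2}$ map coherent states to multiples of coherent states, so $\Omega'=\theta^{-1/2}\Omega\theta^{-1/2}$ is a bounded operator of rank two. Real combinations of coherent-state projectors are dense among self-adjoint Hilbert--Schmidt operators, because an operator with zero expectation in all coherent states vanishes. For any $\delta>0$, some finite combination $\Gamma$ therefore obeys $-\delta\le\Gamma-\Omega'\le\delta$. Then $\Xi=\theta^{1/2}(\Gamma+\delta)\theta^{1/2}$ satisfies
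\begin{equation}\label{dom}
\Omega\le\Xi=\sum_k a_k\rho_k\le\Omega+2\delta\theta .
\end{equation}
The sum is finite, the $a_k$ are real, and each $\rho_k$ is $\theta$ or a product of coherent states. The test list consists of their single-mode factors, so $\rho_k$ is sent with some probability $p_k>0$.

Let the adversary act jointly on $L$ slots. Then read the acceptance flags and the senders' registers slot by slot, measuring the qubits in $X$. Conditioned on the earlier results, slot $t$ is accepted with register result $y$ with probability $\mathrm{tr}(F_t\,\omega_y)$, where $\omega_y$ is the unnormalized optical state accompanying $y$. The operator $F_t\ge0$ does not depend on $y$, because slots are prepared independently and no setting is disclosed before the announcements. Let $I_t$ and $I_{t,k}$ indicate an accepted phase error and an accepted test of type $k$. The bounded variable $I_t/p^2-\sum_ka_kI_{t,k}/p_k$ has conditional mean $\mathrm{tr}\,F_t(\Omega-\Xi)\le0$. For any $\zeta>0$, Azuma's inequality \cite{azuma} gives
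\begin{equation}\label{az}
\frac1{p^2}\sum_tI_t\le\sum_k\frac{a_k}{p_k}\sum_tI_{t,k}+\zeta L,
\end{equation}
except with probability exponentially small in $L$. The right side is observed. In the undisturbed network, acceptance is described by a fixed operator $0\le F\le1$, and the right side divided by $L$ tends to $\mathrm{tr}\,F\Xi+\zeta\le\mathrm{tr}\,F\Omega+2\delta+\zeta$. Let $L\to\infty$, then $p\to1$, then $\delta,\zeta\to0$. The rate approaches Eq.~(\ref{rate}) with $E_p=\mathrm{tr}(F\Omega)/Q$.

\emph{Key Rate} follows by computing $F$. Let the two pulses deliver the fractions $\sigma_i,\sigma_j\le T-\tau$ to other interferometers, and put $\sigma=\sigma_i+\sigma_j$. An interferometer is silent exactly when both its inputs are empty. The third parties' inputs to those other interferometers are all empty with probability $e^{-\mu\sigma}$. Acceptance also requires that no photon of $i$ or $j$ goes there, and that at least one enters their own interferometer. Hence
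\[
F=e^{-\mu\sigma}\big[u_i^{m_i}u_j^{m_j}-(u_i-\tau)^{m_i}(u_j-\tau)^{m_j}\big],
\]
with $u_i=1-\sigma_i$ and $u_j=1-\sigma_j$. The expectation of $u^m$ is $e^{-\mu}\cosh\mu u$ in $|\phi_+\rangle$ and $e^{-\mu}\sinh\mu u$ in $|\phi_-\rangle$. With $U=\mu(2-\sigma)$ and $V=U-2\mu\tau$, we obtain
\begin{align*}
Q&=e^{-2\mu\sigma}(1-e^{-2\mu\tau})\ge2\mu\tau\,e^{-4\mu T},\\
E_p&=\frac{\cosh U-\cosh V}{e^U-e^V}=\frac{1-e^{-U-V}}2\le\frac{1-e^{-4\mu}}2 .
\end{align*}
Ideal interference gives $E_b=0$. For $\sigma=0$ this is the loss-only rate of an isolated link \cite{lin}. At $\mu=0.1$ we have $E_p<0.16485$ and $1-h(E_p)>0.3542$, which proves Eq.~(\ref{link}).

\emph{Upper Bounds} refer to a general static passive router. On wavelength $w$ it maps the amplitudes sent by the nodes to those received by a matrix $\sqrt T S^w$ with $\|S^w\|\le1$. The matrix is constant over the channel; finer filtering counts as further wavelengths. Put $P^w_{li}=|S^w_{li}|^2$, whose row and column sums are at most one. We say that $i$ \emph{lights} a mode arriving at $l$ if $i$ transmits in that slot and wavelength and $P^w_{li}>0$. We use the following known bound \cite{plob,pir}. Two parties joined by pure-loss channels of transmittances $\eta_k$, in either direction, can extract at most $-\sum_k\log_2(1-\eta_k)$ secret bits per use, even with adaptive local operations and two-way public communication.

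First let just two parties share a passive network whose transfer matrix has blocks $M_{ab}$ ($a,b=1,2$) and norm at most $\sqrt T$. We claim that each use gives at most
\begin{equation}\label{cut}
c\,\big(\|M_{12}\|_F^2+\|M_{21}\|_F^2\big)
\end{equation}
secret bits, where $\|\cdot\|_F$ is the Frobenius norm. Let each party split each input into a kept amplitude $T^{1/4}$ and a sent amplitude $\beta=(1-\sqrt T)^{1/2}$. Party $a$ passes the kept light through the local contraction $M_{aa}/\sqrt T$, while the sent light crosses through $M_{ba}/\beta^2$. Each party then recombines kept and received light with amplitudes $T^{1/4}$ and $\beta$. This replica has the original transfer matrix, so it is the same quantum channel, and a key secure against the holder of all lost light remains secure. By the singular value decomposition, the crossing consists of pure-loss channels with $\eta_k\le T'<1$ and $\sum_k\eta_k=(\|M_{12}\|_F^2+\|M_{21}\|_F^2)/\beta^4$. Convexity gives $-\log_2(1-\eta_k)\le c\beta^4\eta_k$, and the claim follows.

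Now take one node as the first party and all the others as the second. On each wavelength, the off-diagonal blocks are parts of one row and one column of $\sqrt TS^w$. Thus $(n-1)R\le2NcT$, which is Eq.~(\ref{b1}). Nothing was assumed about the equipment at the nodes.

A network is \emph{direct} if each key is made by P2P QKD from a sender to a receiver, on modes that no other node lights. Suppose the protocol gives at most $c_0\eta$ bits per mode at transmittance $\eta\le T$. The general value of $c_0$ follows from the pure-loss bound. For decoy-state BB84, the key is at most the single-photon gain $\eta\mu e^{-\mu}\le\eta/e$ per two modes. Let $t^w_{li}$ be the fraction of slots in which $l$ uses a mode of wavelength $w$ lit by $i$. Then $\sum_it^w_{li}\le1$, and the rate of a pair obeys $R_{ij}\le c_0T\sum_w(t^w_{ij}P^w_{ij}+t^w_{ji}P^w_{ji})$. Taking square roots, summing over pairs and applying the Cauchy--Schwarz inequality gives
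\[
\binom n2\sqrt R\le\sqrt{c_0T}\sum_{l,w}\sum_i\sqrt{t^w_{li}P^w_{li}}\le nN\sqrt{c_0T},
\]
which is Eq.~(\ref{b3}).

A network uses \emph{single-mode relaying} if three conditions hold. All nodes send mixtures of coherent states on a schedule fixed in advance. A mode is used only if at most two nodes light it. Third parties help a pair only through their own settings and the results of measurements on single modes. Our second topology is of this kind.

In such a network, fix $i,j$ and publish all third parties' amplitudes and results, which the adversary may know anyway. Their pulses then add only known displacements, which can be applied locally. Hand each mode measured by a third party to whichever of $i,j$ lights it with the larger $P$, or to either if neither lights it. That node performs the measurement and publishes the result. Such a mode contributes to Eq.~(\ref{cut}) only when both $i$ and $j$ light it, and then with weight $T\min(P^w_{li},P^w_{lj})$. If this happens in a fraction $t^w_{l,ij}$ of the slots, then
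\[
\frac{R_{ij}}{cT}\le\sum_w\Big[t^w_{ij}P^w_{ij}+t^w_{ji}P^w_{ji}+\sum_{l\ne i,j}t^w_{l,ij}\sqrt{P^w_{li}P^w_{lj}}\Big].
\]
Every term has the form $t\sqrt y$. Collect, over all pairs, the terms with a given receiver $l$ and wavelength $w$. They satisfy $\sum t\le3$, since $\sum_it^w_{li}\le2$ and $\sum_{i<j}t^w_{l,ij}\le1$. They also satisfy $\sum y\le(\sum_iP^w_{li})^2\le1$. H\"older's inequality gives $\sum t^{2/3}y^{1/3}\le3^{2/3}$. The power $2/3$ is subadditive, so $\binom n2R^{2/3}\le nN(3cT)^{2/3}$, which is Eq.~(\ref{b2}).

Finally, consider a central source that emits one mode on each of $N$ wavelengths into splitters and single fibers of transmittance $\sqrt T$. Give the source to half of the users. On each wavelength they can tap off their share $\eta_1$ first. The share $\eta_2$ of the other half then crosses a pure-loss channel of transmittance $\eta_2/(1-\eta_1)\le\eta_1+\eta_2\le\sqrt T$. Therefore
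\begin{equation}\label{b4}
R\le-N\log_2(1-\sqrt T)\big/\lfloor n^2/4\rfloor ,
\end{equation}
which at fixed $T$ is below Eq.~(\ref{main}) by a factor of order $n$.

\emph{Insertion Loss} enters only through $T$. In the first topology a pulse crosses four M\&Ds, as in Ref.~\cite{wang}, where the effective loss with two wavelengths was 3.10~dB. Larger multiplexers will add to this figure. The efficiency $\eta_s$ of the converters, splitters and SPDs replaces $T$ by $\eta_sT$, and unequal paths can be attenuated at the station to match the weakest. These losses raise the crossover sizes found above. The converters sit in the untrusted station, so their imperfections cannot compromise security. Each pulse train feeds just one station, so the first topology needs no network-wide phase reference.

\emph{Crosstalk} and dark counts are modeled as noise clicks that are independent of the signals and of each other, and symmetric between the two SPDs. Let them occur with probability $\epsilon$ per interferometer and slot. In the first topology, the acceptance rule then costs a factor $(1-\epsilon)^{2N-2}$. The fraction of accepted events containing a noise click is at most $\chi=\epsilon/(1-e^{-2\mu T/N})$. Those events have bit error rate at most $1/2$ and phase error rate at most one. If $E_0$ is the bit error rate without noise, Eq.~(\ref{rate}) gives
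\begin{multline}
R\ge\frac{0.2\,T}{N}\,e^{-0.4T}(1-\epsilon)^{2N-2}\\
\times\big[1-h(E_0+\chi/2)-h(0.165+\chi)\big],
\end{multline}
as long as both arguments of $h$ are below $1/2$. For $E_0=\chi=1\%$, the bracket keeps more than $60\%$ of its ideal value. Crosstalk arriving from the fiber is split $N$ ways together with the signal, so the splitting leaves its share of $\chi$ essentially unchanged. A dark count probability $p_d$ contributes about $10Np_d/T$. With $N=32$ and an overall transmittance of $0.01$, keeping this at $1\%$ requires $p_d\approx3\times10^{-7}$. Large networks thus call for quieter SPDs than those of Ref.~\cite{wang}, such as superconducting ones.

In summary, letting the nodes measure for one another raises the size of a passive RTFC network from $2N+1$ to $N^2+N+1$ nodes, with no trusted relay and a key rate of the best possible order. Without frequency conversion, a coupler network improves the rate from order $(N/n)^2$ to $(N/n)^{3/2}$. The optimal constants, a finite-key analysis with a practical test list, and an experimental test remain open.

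\end{document}
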